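# On the universality of scaling laws in singular perturbation problems for martensitic phase transitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The aim of this article is to show that the energy scaling law of a martensitic phase transformation does not depend on the model chosen for the surface energy. We treat arbitrary finite families of wells in any dimension, including wells with full $SO(d)$ invariance. We prove that sharp, diffuse, higher order, nonlocal and finite element regularizations have the same minimal energy up to constant factors, and that it suffices to penalize a single generic direction. For pairwise twinned wells, the exceptional directions are exactly those lying in a twin plane. The main tool is a geometric rigidity estimate for prestrains of bounded variation. In the geometrically linear theory we also compare the excess energies of stressed microstructures.

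## 1. Introduction

The length scales of martensitic microstructure result from a competition between a non-convex elastic energy and a small surface energy. Since the work of Kohn and Müller [KM94], this competition has been quantified by scaling laws, which give the order of the minimal energy as the surface parameter $\epsilon$ tends to zero. The elastic wells can be read off from crystallography. The surface energy is poorly known, and many different expressions for it are in use. A scaling law is therefore meaningful only to the extent that it is independent of this choice.

Rüland, Tissot, Tribuzio and Zillinger [RTTZ25] studied this independence for a family of diagonal wells without frame indifference, where the scaling law can be computed. Here we prove it for arbitrary wells, with or without frame indifference. The argument needs no knowledge of the scaling law itself.

Throughout, $d\ge2$, $1<p<\infty$, and $\Omega\subset\mathbb R^d$ is a bounded Lipschitz domain. The *well* $[A]$ of a matrix $A\in\mathbb R^{d\times d}$ is defined in one of three ways:

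- **(G)** $[A]=\{A\}$ (no gauge);
- **(L)** $[A]=A+\mathrm{Skew}(d)$ (geometrically linear theory);
- **(N)** $[A]=SO(d)A$, where $\det A>0$ (geometrically nonlinear theory).

Fix $A_1,\dots,A_N$ with pairwise disjoint wells and set $\mathcal K=\bigcup_j[A_j]$. A *phase indicator* is a measurable map $\chi:\Omega\to\{A_1,\dots,A_N\}$. With $\mathcal A_F=Fx+W^{1,p}_0(\Omega;\mathbb R^d)$, our reference model is
$$E_{el}(u,\chi)=\int_\Omega \operatorname{dist}^p(\nabla u,[\chi])\,dx,\qquad \mathcal E(\epsilon)=\inf_{u\in\mathcal A_F,\ \chi}\Big(E_{el}(u,\chi)+\epsilon\|D\chi\|_{TV(\Omega)}\Big).$$

### 1.1. Anisotropic surface energies

We begin with the directions $\nu\in\mathbb S^{d-1}$ that will be admissible in anisotropic models. The volume of the minority phases in a set $U$ is
$$m(\chi;U)=\min_j|U\cap\{\chi\ne A_j\}|.$$

**Definition 1.1.** The direction $\nu$ is *non-degenerate* if $m(\chi_n;B_1)\to0$ whenever $D_\nu\chi_n=0$ in $B_1$ and $\int_{B_1}\operatorname{dist}^p(\nabla u_n,[\chi_n])\to0$.

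Set $\sigma_\nu(A)=A\nu$ in case (G), $\sigma_\nu(A)=\nu\cdot A\nu$ in case (L), and $\sigma_\nu(A)=|A\nu|$ in case (N). A hyperplane $n^\perp$ is a *twin plane* of the pair $i\neq j$ if $\sigma_\xi(A_i)=\sigma_\xi(A_j)$ for all $\xi\perp n$. Equivalently, $[A_i]$ and $[A_j]$ have a rank-one connection with normal $n$. There are only finitely many twin planes.

**Proposition 1.2.**

1. *If $\sigma_\nu(A_1),\dots,\sigma_\nu(A_N)$ are pairwise distinct, then $\nu$ is non-degenerate. This holds on an open set of directions of full measure.*
2. *If $\nu$ lies in a twin plane, then $\nu$ is degenerate. Moreover, for some $F\notin\mathcal K$ the infimum of $E_{el}+\epsilon\|D_\nu\chi\|_{TV(\Omega)}$ over $u\in\mathcal A_F$ and $\chi$ is zero for all $\epsilon$.*
3. *If $d=2$, or if every pair of wells has a twin plane, then every direction falls under (1) or (2).*

For the cubic-to-tetragonal transformation, for instance, $\nu$ is non-degenerate exactly if $|\nu_1|,|\nu_2|,|\nu_3|$ are distinct.

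### 1.2. Sharp, diffuse, nonlocal and discrete models

We allow any Borel elastic density $W$ for which there are constants $c>0$ and $C_\Lambda$, for all $\Lambda>0$, with
$$W(A,A_j)\ge c\operatorname{dist}^p(A,[A_j]),\qquad W(A,A_j)\le C_\Lambda\operatorname{dist}^p(A,[A_j])\ \text{ if }\operatorname{dist}(A,[A_j])\le\Lambda. \tag{1.1}$$
A single density $W_0(A)$ with the analogous bounds relative to $\mathcal K$ is included. It is the minimum over $j$ of $W_0(A)+\operatorname{dist}^p(A,[A_j])-\operatorname{dist}^p(A,\mathcal K)$.

An *order parameter* is a field $f=\mathcal L\nabla u$, where $\mathcal L$ is linear and the sets $\mathcal L[A_j]$ are compact and pairwise disjoint. Examples are $\nabla u$ in cases (G) and (N), and $\nabla^{\rm sym}u$ in case (L). Under the hypothesis of Proposition 1.2(1), one may even take $\partial_\nu u$ and $\nu\cdot\partial_\nu u$, respectively.

Let $f$ be an order parameter, $\nu$ a non-degenerate direction, $k\ge1$ an integer and $1\le q<\infty$. We consider the following surface energies $S_\epsilon(u,\chi)$, each set to $+\infty$ where it is undefined.

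**(a) Sharp energies.** These are $\epsilon\|D\chi\|_{TV(\Omega)}$, $\epsilon\|D_\nu\chi\|_{TV(\Omega)}$, $\epsilon\|D^2u\|_{TV(\Omega)}$ and $\epsilon\|D_\nu f\|_{TV(\Omega)}$.

**(b) Diffuse, phase field and mixed energies.** These are
$$\epsilon^{kq}\int_\Omega|\nabla^{k+1}u|^q,\qquad \epsilon^{kq}\int_\Omega|\partial_\nu^kf|^q,\qquad \inf_\phi\int_\Omega\big(|\phi-\chi|^p+\epsilon^q|\nabla\phi|^q\big),$$
and, for $\nabla u\in SBV$, the energy $\epsilon^q\int_\Omega|\nabla^2u|^q+\epsilon\mathcal H^{d-1}(J_{\nabla u})$ (cf. [BMC09]).

**(c) Nonlocal energies.** These are
$$\int_{\mathbb R^d}\int_{\Omega\cap(\Omega-\epsilon h)}|f(x+\epsilon h)-f(x)|^q\,dx\,d\mathcal J(h),$$
and the same expression with $\chi$ in place of $f$ and $q=1$. The measure $\mathcal J\ge0$ satisfies $\int\min\{|h|,|h|^q\}\,d\mathcal J<\infty$. It dominates a positive multiple either of Lebesgue measure on $B_1$ or of length on the segment $[0,\nu]$. An example is $\epsilon^{\beta q}[f]^q_{W^{\beta,q}(\Omega)}$ with $1/q<\beta<1$.

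**(d) Discrete models.** Fix $\gamma>0$. Let $\mathcal T_\epsilon$ be a conforming triangulation of $\mathbb R^d$ whose simplices have diameter at most $\epsilon$ and contain balls of radius $\gamma\epsilon$. Assume that every face makes an angle of at least $\gamma$ with every twin plane. Set $S_\epsilon=0$ if $u$ is a polynomial of degree at most $k$ on each $T\cap\Omega$, $T\in\mathcal T_\epsilon$, and $S_\epsilon=+\infty$ otherwise.

**Theorem 1.** *Let $F\notin\mathcal K$, with $\det F>0$ in case (N). Let $W$ satisfy (1.1), and let $S_\epsilon$ be any of the energies (a)–(d). Then there are $C,\epsilon_0>0$ such that for all $\epsilon\in(0,\epsilon_0)$*
$$C^{-1}\mathcal E(\epsilon)\le\inf_{u\in\mathcal A_F,\ \chi}\Big(\int_\Omega W(\nabla u,\chi)\,dx+S_\epsilon(u,\chi)\Big)\le C\,\mathcal E(\epsilon).$$

The proof compares microstructures as well as energies. Take a state of energy $O(\mathcal E(\epsilon))$ in one model. After a change on a set of measure $O(\mathcal E(\epsilon))$, its phase indicator belongs to such a state in every other model.

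By Proposition 1.2, the condition on $\nu$ is optimal in the plane and for pairwise twinned wells. For small transformation strains, $W$ may also be infinite for $\det A\le0$ (Remark 5.4).

Every upper or lower bound known for one of these models now holds for all of them. For example, the laws proved for $\epsilon\|D^2u\|_{TV(\Omega)}$ in [CC15] and [HMR26, RT23] give the following. In case (d) these are optimal finite element rates for every polynomial degree.

**Corollary 1.3.** *Let $\Omega=(0,1)^2$ and let $\alpha>0$ be small. In each of the models (a)–(d), the minimal energy has the following order.*

1. *In case (N), with $p=2$, $F=\mathrm{Id}$ and $A_{1,2}=\operatorname{diag}(1,1\pm\alpha)$, the order is $\epsilon^{4/5}$. The non-degenerate directions are those with $\nu_2\neq0$.*
2. *In case (N), with $p=2$, $F=\mathrm{Id}$ and $A_{1,2}=\mathrm{Id}\pm\alpha e_1\otimes e_2$, the order is $\epsilon^{2/3}$. The non-degenerate directions are those with $\nu_1\nu_2\ne0$.*
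3. *In case (G), with $F=0$ and wells $\operatorname{diag}(1,0)$, $\operatorname{diag}(-1,\pm1)$, the order is $\epsilon^{p/(p+2)}$. The non-degenerate directions are those with $\nu_2\neq0$.*

Theorem 1 does not cover $p=1$. Nor does it cover kernels with infinite first moment, such as those of the $H^s$ energies with $s<1/2$ in [RTTZ25]. For small $s$ these are finite on stress-free convex integration solutions [DPR20], so we do not expect a general equivalence for them.

### 1.3. A rigidity estimate

The upper bounds rest on the following estimate. Here $\chi$ may take infinitely many values.

**Theorem 2.** *Let $\mathcal C\subset\mathbb R^{d\times d}$ be compact, with $\det>0$ on $\mathcal C$ in case (N). There is $C=C(\Omega,p,\mathcal C)$ such that for all $u\in W^{1,p}(\Omega;\mathbb R^d)$ and $\chi\in BV(\Omega;\mathcal C)$ there exists $v\in W^{1,p}(\Omega;\mathbb R^d)$ with*
$$\|\nabla u-\nabla v\|_{L^p(\Omega)}\le C\|\operatorname{dist}(\nabla u,[\chi])\|_{L^p(\Omega)},\qquad \|D^2v\|_{TV(\Omega)}\le C\|D\chi\|_{TV(\Omega)}.$$
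*For phase indicators and non-degenerate $\nu$, the same holds with $D_\nu\chi$ in place of $D\chi$. The constant then depends also on $\nu$ and the wells.*

For constant $\chi$, the map $v$ is affine, and in case (N) this is the theorem of Friesecke, James and Müller [FJM02]. Theorem 2 has no smallness assumption, so it applies to arbitrarily fine microstructures.

### 1.4. Stressed microstructures

If the relaxed energy is positive, the relevant quantity is the excess over it. A comparison that loses a constant factor in the elastic energy then gives no information. We treat this situation in cases (G) and (L), with $p=2$ and
$$W(A,A_j)=W_j(A):=\tfrac12|A-A_j|_{\mathbb C}^2+w_j,\qquad |A|^2_{\mathbb C}=\mathbb CA:A,\qquad w_j\in\mathbb R.$$
The symmetric tensor $\mathbb C$ is positive semidefinite, with kernel $\{0\}$ in case (G) and $\mathrm{Skew}(d)$ in case (L). For arbitrary $F$, let $X(u,\chi)\geq0$ be $\int_\Omega W(\nabla u,\chi)$ minus its infimum over $u\in\mathcal A_F$ and $\chi$. Set
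$$\mathcal X(\epsilon)=\inf_{u\in\mathcal A_F,\ \chi}\big(X(u,\chi)+\epsilon\|D\chi\|_{TV(\Omega)}\big).$$
Let $\Pi_nA$ be the matrix of the form $b\otimes n$ closest to $A$ in $|\cdot|_{\mathbb C}$. Put $\Gamma_{ij}=\max_n|\Pi_n(A_j-A_i)|_{\mathbb C}^2$, which is positive for $i\ne j$.

**Theorem 3.** *Let $S_\epsilon=\epsilon^2\int_\Omega|\nabla^2u|^2$, or let $S_\epsilon$ be as in (d) with $k=1$. In the second case, replace the angle condition by $|\Pi_n(A_j-A_i)|_{\mathbb C}^2\le\Gamma_{ij}-\gamma$ for all face normals $n$ and all $i\ne j$. Then for small $\epsilon$*
$$C^{-1}\big(\mathcal X(\epsilon)+\epsilon\big)\le\inf_{u\in\mathcal A_F,\ \chi}(X+S_\epsilon)+\epsilon\le C\big(\mathcal X(\epsilon)+\epsilon\big).$$

In particular, the $\epsilon^{2/3}$ and $\epsilon^{4/5}$ laws of [PF25] for incompatible two-well problems carry over to these diffuse and discrete models.

### 1.5. Main ideas

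A stress-free deformation solves a linear elliptic equation whose coefficients are determined by $\chi$. If $\chi$ is constant along $\nu$, this equation can be differentiated along $\nu$. Then $\sigma_\nu(\chi)$ lies in $H^1_{\rm loc}$ and takes finitely many values, so it is constant. A covering argument turns this into control of the full perimeter at scale $\epsilon$, which gives the lower bounds.

For the upper bounds, mollification at scale $\epsilon$ is insufficient. It bounds $\epsilon\|D^2v\|_{TV}$ only in terms of the $L^1$ norm of the elastic strain, which is typically much larger than the energy. We instead delete the wavelet components of $u$ at scale $r$ wherever $\nabla u$ oscillates by less than $(\epsilon/r)^{1/(p-1)}$. A single maximal function controls both the deleted part and the second derivatives of the rest.

### 1.6. Relation to the literature

The closest earlier comparison results are [L09] and [RTTZ25]. Lorent [L09] treats case (N) with $d=2$ and $1\le p\le2$. He proves that $\epsilon^2\int|\nabla^2u|^2$ and piecewise affine elements on suitable triangulations are equivalent.

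For finite sets of matrices, [RTTZ25] bounds diffuse energies and planar discrete energies from below by sharp ones. The converse bound for diffuse energies there contains the additional term $\epsilon\|D\nabla u-D\chi\|_{TV}$, which has to be checked on explicit constructions. The equivalence of anisotropic and isotropic energies is obtained there for particular diagonal wells. Directional penalization goes back to [KM94].

Multi-well rigidity estimates such as [CS06, CC10, DF20] assume control of second derivatives, whereas Theorem 2 produces such control. For stress-free states with finitely many wells, see [DM95, CGP07].

Several of our tools are borrowed. Wavelet thresholding in $BV$ was developed for $p=d/(d-1)$ in [CDPX99, BDKPW07]. Lemma 3.1 is a variant of the weak-type estimates of [CDDD03], and we derive it from [BSVY24]. The cofactor identity is used as in the proof of Liouville's theorem (see [FJM02]). The covering argument in Section 4 follows [DLS06], and the truncation in Section 5 is of Acerbi–Fusco type. The laminate computation in Section 6 is that of [K91].

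### 1.7. Outline of the article

Section 2 collects auxiliary results. Section 3 contains the isotropic rigidity estimate. Section 4 treats anisotropic energies and completes the proof of Theorem 2. Theorems 1 and 3 are proved in Sections 5 and 6.

## 2. Preliminaries

We write $a\lesssim b$ if $a\le Cb$ with $C$ independent of $\epsilon$, $u$ and $\chi$. We use the following notation:

- $\langle f\rangle_U$ is the mean of $f$ on $U$, and $\operatorname{osc}_s(f;U)=\langle|f-\langle f\rangle_U|^s\rangle_U^{1/s}$;
- $\ell_Uu$ is the affine map with the same mean and mean gradient as $u$ on $U$;
- $M$ is the uncentred maximal operator, and $p'=p/(p-1)$;
- $\Omega^r=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)>r\}$;
- $e=\operatorname{dist}(\nabla u,[\chi])$, extended by zero outside $\Omega$.

In all three cases, $\operatorname{dist}(A,[B])$ is 1-Lipschitz in $B$. Hence phase indicators satisfy
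$$E_{el}(u,\chi')\lesssim E_{el}(u,\chi)+|\{\chi\ne\chi'\}|. \tag{2.1}$$
Since they take finitely many values, they also satisfy
$$m(\chi;U)\sim\int_U|\chi-\langle\chi\rangle_U|\sim|U|^{-1}\big|\{(x,y)\in U^2:\chi(x)\ne\chi(y)\}\big|. \tag{2.2}$$

### 2.1. Localization in Lipschitz domains

There are $L,r_0>0$ with the following property. For $x\in\Omega$ and $r\le r_0$ there is an $L$-bi-Lipschitz image $U(x,r)$ of $B_r$ with
$$\Omega\cap B_r(x)\subset U(x,r)\subset\Omega\cap B_{Lr}(x).$$
For $r>r_0$ put $U(x,r)=\Omega$. We call these sets *cells of size $r$*, and we enlarge $L$ below when needed.

**Lemma 2.1.** *Let $1\le s<\infty$ and $\Lambda\ge1$. For each cell $U$ there are balls $B_i$ such that the $\Lambda B_i$ lie in $U$, have bounded overlap, and*
$$\int_U|f-\langle f\rangle_U|^s\lesssim\sum_i\int_{B_i}|f-\langle f\rangle_{B_i}|^s\qquad\text{for all }f\in L^s(U).$$

*Proof.* Take a Whitney cover of $U$ by balls $\frac12B_i$, with radii a small multiple of the distance to $\partial U$, and a subordinate partition of unity $\varphi_i$. Put $g=\sum_i\varphi_i\langle f\rangle_{B_i}$. If two half balls meet, then $|B_i\cap B_j|\sim|B_i|\sim|B_j|$. So the right-hand side controls $\|f-g\|_{L^s}^s+\|\operatorname{dist}(\cdot,\partial U)\nabla g\|^s_{L^s}$.

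Now apply the weighted Poincaré inequality $\inf_c\|g-c\|_{L^s}\lesssim\|\operatorname{dist}(\cdot,\partial U)\nabla g\|_{L^s}$. It holds in Lipschitz domains [BS88] and is stable under dilations and bi-Lipschitz maps. ∎

We will also coarse-grain phase indicators. Let $\epsilon\le1$. For each cube $Q$ of an $\epsilon$-grid that meets $\Omega$, choose a cell $U_Q\supset3Q\cap\Omega$ of size comparable to $\epsilon$. On $Q\cap\Omega$, let $\tilde\chi$ be a most frequent value of $\chi$ in $U_Q$. Then
$$|\{\tilde\chi\ne\chi\}|+\epsilon\|D\tilde\chi\|_{TV(\Omega)}\lesssim\sum_Qm(\chi;U_Q). \tag{2.3}$$
Indeed, suppose that $\tilde\chi$ jumps inside $\Omega$ between $Q$ and $Q'$. Then $|U_Q\cap U_{Q'}|\gtrsim\epsilon^d$, and at each point of this set $\chi$ differs from one of the two values.

### 2.2. Rigidity of a single well

For $1<s<\infty$ and every ball or cell $U$,
$$\inf_{A'\in[A]}\|\nabla u-A'\|_{L^s(U)}\lesssim\|\operatorname{dist}(\nabla u,[A])\|_{L^s(U)}. \tag{2.4}$$
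This is trivial in case (G), Korn's inequality in case (L), and the $L^s$ version of [FJM02] in case (N); see [CS06, CDM14].

The constant is uniform in $U$ and in $A\in\mathcal C$. To see this in case (N), change variables by $A$ to obtain a uniform estimate on a ball $B$, with $\Lambda B$ on the right. In all cases, Lemma 2.1 then passes from balls to cells.

Choosing $A\in\mathcal C$ closest to $\langle\chi\rangle_U$, we obtain
$$\operatorname{osc}_s(\nabla u;U)\lesssim\langle e^s\rangle_U^{1/s}+\operatorname{osc}_s(\chi;U). \tag{2.5}$$

### 2.3. Extension and wavelets

In a boundary chart $\{x_d>h(x')\}$, extend $u$ by
$$u(x',h-t)=3u(x',h+t)-2u(x',h+2t).$$
Patch these extensions with a partition of unity. The resulting linear operator is bounded in $W^{1,s}$ for $1\le s\le\infty$, and it reproduces affine maps near $\overline\Omega$. Its values on a small ball $B_r(x)$ with $x\in\Omega$ depend only on $u$ in $\Omega\cap B_{Lr}(x)$. Applying it to $u-\ell_{U(x,Lr)}u$ gives, for such balls,
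$$\operatorname{osc}_s(\nabla u;B_r(x))\lesssim\operatorname{osc}_s(\nabla u;U(x,Lr)). \tag{2.6}$$

Fix an orthonormal basis of compactly supported $C^3$ wavelets. Let $P_r$ be the multiresolution projection at the dyadic scale $r$. Let $\Delta_Q$ be the projection onto the wavelets of the dyadic cube $Q$, whose side length is denoted by $r_Q$. We use the following facts [M92, Chapters 2, 3 and 6].

First, $P_{r/2}=P_r+\sum_{r_Q=r}\Delta_Q$. The function $\Delta_Qu$ is supported in $LQ$ and depends only on $u|_{LQ}$. The operators $P_r$ are local at scale $r$ and reproduce affine maps, while $\Delta_Q$ annihilates them. Consequently,
$$|\nabla^2P_ru(x)|+\sum_{r_Q=r}|\nabla^2\Delta_Qu(x)|\lesssim r^{-1}\operatorname{osc}_1(\nabla u;B_{Lr}(x)). \tag{2.7}$$

Second, for $1<s<\infty$ the wavelet expansion converges unconditionally in $W^{1,s}(\mathbb R^d)$. By scaling, uniformly over finite families $\mathcal F$ of cubes,
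$$\Big\|\nabla\sum_{Q\in\mathcal F}\Delta_Qu\Big\|_{L^s}\lesssim\|\nabla u\|_{L^s}. \tag{2.8}$$

## 3. Rigidity for prestrains of bounded variation

Fix $1<s<\min\{p,\frac d{d-1}\}$ and $\epsilon>0$. Define the thresholds
$$\tau(r)=(\epsilon/r)^{p'-1},\qquad\tau_Q=\tau(r_Q).$$
They satisfy $\epsilon\,\tau(r)/r=\tau(r)^p$.

### 3.1. A truncated maximal function

We use [BSVY24, Theorem 1.4(i)] with the parameter $-p'<-1$. It states that every scalar $\chi\in L^1_{\rm loc}(\mathbb R^d)$ of finite total variation satisfies, for all $\lambda>0$,
$$\iint_{\{|\chi(y)-\chi(z)|>\lambda|y-z|^{1-p'}\}}|y-z|^{-p'-d}\,dy\,dz\lesssim\lambda^{-1}\|D\chi\|_{TV(\mathbb R^d)}. \tag{3.1}$$

**Lemma 3.1.** *The function $G(x)=\sup_{r>0}\min\{\operatorname{osc}_s(\chi;B_r(x)),\tau(r)\}$ satisfies*
$$\int_{\mathbb R^d}G^p\lesssim V:=\epsilon\|D\chi\|_{TV(\mathbb R^d)}.$$

*Proof.* We may assume that $\chi$ is scalar. Every ball lies in a cube of comparable size from one of finitely many shifted dyadic grids. Since $s<p$, it suffices to show, for one such grid, that
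$$\sum_Qw_Q\min\{c_Q,1\}^s\lesssim V,\qquad w_Q=|Q|\tau_Q^p,\quad c_Q=\operatorname{osc}_s(\chi;Q)/\tau_Q. \tag{3.2}$$

*Step 1: Medians.* Let $\mu_Q$ be a median of $\chi$ on $Q$. Put $b_Q=\tau_Q^{-1}\max_{Q'}|\mu_{Q'}-\mu_Q|$, where $Q'$ runs over the children of $Q$.

If $b_Q>t$, then $|\chi(y)-\chi(z)|>t\tau_Q$ on a subset of $Q\times Q$ of measure at least $2^{-d-2}|Q|^2$. On at least half of this subset, $|y-z|\ge c(d)r_Q$. Each pair $(y,z)$ arises in this way from boundedly many cubes. Since $w_Q=\epsilon^{p'}r_Q^{d-p'}$, estimate (3.1) with $\lambda\sim t\epsilon^{p'-1}$ gives $\sum_{b_Q>t}w_Q\lesssim V/t$. As $s>1$, integration in the level yields
$$\sum_Qw_Q\min\{b_Q/t,1\}^s\lesssim V/t\qquad\text{for all }t>0. \tag{3.3}$$

*Step 2: Summation over generations.* The medians of shrinking cubes converge to $\chi$ almost everywhere. Telescoping gives $c_Q\le2\sum_{k\ge0}c_{Q,k}$, where
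$$c_{Q,k}^s=\sum_{Q'\subset Q,\ r_{Q'}=2^{-k}r_Q}(b_{Q'}/t_k)^s,\qquad t_k=2^{k(d/s+1-p')}.$$
For these cubes $w_Q=2^{k(d-p')}w_{Q'}$. By (3.3) and the subadditivity of $\min\{\cdot,1\}$,
$$\sum_Qw_Q\min\{c_{Q,k},1\}^s\lesssim2^{k(d-p')}t_k^{-1}V=2^{k(d-1-d/s)}V.$$
The exponent is negative by the choice of $s$. Minkowski's inequality gives (3.2). ∎

### 3.2. Thresholding

**Proposition 3.2.** *In the setting of Theorem 2, for every $\epsilon>0$ there is $v\in C^2(\overline\Omega;\mathbb R^d)$ with*
$$\int_\Omega\big(|\nabla u-\nabla v|^p+\epsilon|\nabla^2v|\big)\lesssim E:=\int_\Omega e^p+\epsilon\|D\chi\|_{TV(\Omega)}.$$

*Proof.* If $E=0$, then $u$ is affine by (2.4). Otherwise we may assume by density that $u$ is Lipschitz. Extend $u$ as in Section 2.3, and extend $\chi$ so that $\|D\chi\|_{TV(\mathbb R^d)}\lesssim\|D\chi\|_{TV(\Omega)}$. By Lemma 3.1 and the maximal theorem,
$$g:=(M(e^s))^{1/s}+G\qquad\text{satisfies}\qquad\int_{\mathbb R^d}g^p\lesssim E.$$

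*Step 1: Definition of $v$.* Fix a large constant $L'=L'(L,d)$, and then a small dyadic number $r_*$ depending on $\Omega$. Let $\mathcal D$ be the family of dyadic cubes with $r_Q\le r_*$ and $LQ\cap\Omega\neq\emptyset$. For $Q\in\mathcal D$, let $B_Q$ be a ball of radius $L'r_Q$ centred in $LQ\cap\Omega$. Put $a_Q=\operatorname{osc}_s(\nabla u;B_Q)$.

To treat the coarsest scale in the same way, add one symbol $Q_0$ to $\mathcal D$, with
$$r_{Q_0}=2r_*,\qquad LQ_0=B_{Q_0}=\Omega,\qquad a_{Q_0}=\operatorname{osc}_s(\nabla u;\Omega),\qquad\Delta_{Q_0}u=P_{r_*}u-\ell_\Omega u.$$
We read $P_{2r_*}u$ as $\ell_\Omega u$. Note that $|\nabla\Delta_{Q_0}u|+|\nabla^2\Delta_{Q_0}u|\lesssim a_{Q_0}$ in $\Omega$. By (2.5) and (2.6),
$$\min\{a_Q,\tau_Q\}\lesssim g(x)\qquad\text{for all }Q\in\mathcal D,\ x\in B_Q. \tag{3.4}$$

Call $Q$ *kept* if $a_Q>\tau_Q$, and *dropped* otherwise. Only finitely many cubes are kept, because $u$ is Lipschitz. Set
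$$v=\ell_\Omega u+\sum_{Q\text{ kept}}\Delta_Qu,\qquad\text{so that}\qquad u-v=\sum_{Q\text{ dropped}}\Delta_Qu\quad\text{in }\Omega.$$

*Step 2: The kept part.* Fix $x\in\Omega$. For dyadic $r\le2r_*$, consider the cubes $Q\in\mathcal D$ with $r_Q=r$ and $x\in LQ$. Call $r$ *active* if at least one of them is kept, and *full* if all are kept.

If $r$ is active, (3.4) gives $\tau(r)\lesssim g(x)$. If $r\le r_*$ is not full, then $B_{Lr}(x)\subset B_Q$ for a dropped cube of side $r$. So (2.7) gives
$$|\nabla^2P_ru(x)|+|\nabla^2P_{r/2}u(x)|+\sum_{r_Q=r}|\nabla^2\Delta_Qu(x)|\lesssim\tau(r)/r. \tag{3.5}$$
By Step 1, (3.5) also holds if $r=2r_*$ is not full.

Thus an active scale that is not full contributes $O(\tau(r)/r)$ to $\nabla^2v(x)$. A maximal run of consecutive full scales $r_2\le r\le r_1$ telescopes, and contributes
$$\nabla^2P_{r_2/2}u(x)-\nabla^2P_{r_1}u(x).$$
The first term is $O(\tau(r_2)/r_2)$, by (3.5) at scale $r_2/2$. The second vanishes if $r_1=2r_*$. Otherwise it is $O(\tau(r_1)/r_1)$, by (3.5) at scale $2r_1$. Summing a geometric series,
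$$\epsilon|\nabla^2v(x)|\lesssim\sum_{r\text{ active}}\tau(r)^p\lesssim g(x)^p.$$

*Step 3: The dropped part.* If $Q_0$ is dropped, its contribution to $\nabla(u-v)$ is pointwise $O(g)$. It remains to bound $z=\sum_{Q\in\mathcal F}\Delta_Qu$ uniformly over finite families $\mathcal F$ of other dropped cubes. Fix a ball $B$ of radius $\rho$ and a point $x\in B$. Only cubes with $LQ\cap B\ne\emptyset$ contribute on $B$.

If $r_Q>\rho$, then $x\in B_Q$ and $|\nabla^2\Delta_Qu|\lesssim a_Q/r_Q\lesssim g(x)/r_Q$. There are boundedly many such cubes at each scale. Together they contribute $O(g(x))$ to $\operatorname{osc}_1(\nabla z;B)$.

Group the cubes with $r_Q\le\rho$ under the maximal ones $R$ among them, and let $z_R$ be the corresponding sums. Each $z_R$ is supported in $LR$. It is unchanged if $u$ is replaced by $\eta(u-\ell_{B_R}u)$, where $\eta$ is a cut-off in $B_R$ equal to one on $LR$. By Hölder's inequality, (2.8), Poincaré's inequality and (3.4),
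$$\|\nabla z_R\|_{L^1}\lesssim|R|\,a_R\lesssim\int_Rg.$$
The cubes $R$ are disjoint and lie in a fixed multiple of $B$. Hence $\operatorname{osc}_1(\nabla z;B)\lesssim g(x)+Mg(x)$.

The Fefferman–Stein inequality [S93, Chapter IV] states that
$$\|h\|_{L^p}\lesssim\Big\|\sup_{B\ni x}\operatorname{osc}_1(h;B)\Big\|_{L^p_x}\qquad\text{for }h\in L^p(\mathbb R^d).$$
It gives $\|\nabla z\|_{L^p}^p\lesssim E$. ∎

## 4. Anisotropic surface energies – Proofs of Proposition 1.2 and Theorem 2

### 4.1. Non-degenerate directions

*Proof of Proposition 1.2.* (1) Let $u_n,\chi_n$ be as in Definition 1.1. We show that
$$\sigma_\nu(\chi_n)=\phi_n+o(1)\ \text{ in }L^1(B_1),\qquad\text{with }\phi_n\text{ bounded in }H^1_{\rm loc}(B_1). \tag{4.1}$$
Granting this, every subsequence of $\sigma_\nu(\chi_n)$ has a further subsequence that converges in measure to an $H^1_{\rm loc}$ function with finitely many values. Such a function is constant. Since the $\sigma_\nu(A_j)$ are distinct, $m(\chi_n;B_1)\to0$.

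*Case (N).* By Lipschitz truncation [FJM02, Proposition A.1], we may assume that $\nabla u_n$ is uniformly bounded. Then $\operatorname{dist}(\nabla u_n,[\chi_n])\to0$ in $L^2$.

For $A'\in SO(d)A$ we have $\operatorname{cof}A'=A'a(A)$, where $a(A)=\det A\,(A^TA)^{-1}$ is positive definite. Since $\operatorname{div}\operatorname{cof}\nabla u_n=0$,
$$\operatorname{div}(\nabla u_n\,a(\chi_n))=\operatorname{div}f_n,\qquad f_n=\nabla u_n\,a(\chi_n)-\operatorname{cof}\nabla u_n\to0\ \text{ in }L^2.$$
Let $h_n\in u_n+H^1_0(B_1)$ solve $\operatorname{div}(\nabla h_n\,a(\chi_n))=0$. Then $\nabla h_n-\nabla u_n\to0$ in $L^2$.

The coefficients are constant along $\nu$, so difference quotients of $h_n$ along $\nu$ solve the same equation. By Caccioppoli's inequality, $\partial_\nu h_n$ is bounded in $H^1_{\rm loc}$. Thus (4.1) holds with $\phi_n=|\partial_\nu h_n|$.

*Cases (G) and (L).* The fields $H=\nabla u_n$ and $H=\nabla^{\rm sym}u_n$ satisfy, respectively,
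$$\Delta(H\nu)=\partial_\nu\operatorname{div}H,\qquad\Delta(\nu\cdot H\nu)=\partial_\nu\big(2\operatorname{div}(H\nu)-\partial_\nu\operatorname{tr}H\big).$$
The right-hand sides vanish on fields that are constant along $\nu$. Hence $\Delta\sigma_\nu(\chi_n)=\sum_{i,j}\partial_i\partial_jf_n^{ij}$ with $f_n^{ij}\to0$ in $L^p$. By the Calderón–Zygmund estimate, $\sigma_\nu(\chi_n)$ differs from a harmonic function by $o(1)$ in $L^p$. This gives (4.1).

Finally, $\{\nu:\sigma_\nu(A_i)=\sigma_\nu(A_j)\}$ is the zero set of a non-zero linear map or quadratic form. It is therefore closed and null.

(2) Let $A\in[A_i]$ and $B\in[A_j]$ satisfy $B-A=b\otimes n$ with $n\perp\nu$. A single twin shows that $\nu$ is degenerate. By connectedness, the segment between $A$ and $B$ contains some $F\notin\mathcal K$. Fine laminates with mean $F$ have $D_\nu\chi=0$. Cutting off $u-Fx$ near $\partial\Omega$, without changing $\chi$, gives admissible states of arbitrarily small energy.

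(3) In the plane, the line $\mathbb R\nu$ is itself a hyperplane, so the claim follows from the definition. In general, suppose that a non-zero linear map or quadratic form vanishes on a hyperplane. Then its zero set is a union of at most two hyperplanes, and these are twin planes. ∎

### 4.2. From one direction to all directions

**Lemma 4.1.** *If $\nu$ is non-degenerate, then every cell $U$ of size $r$ satisfies*
$$m(\chi;U)\lesssim\int_Ue^p+r\|D_\nu\chi\|_{TV(U)}.$$

*Proof.* *Step 1.* Put $\theta_0=2^{-d}/N$. We claim that for every ball $B$ of radius $\rho$,
$$m(\chi;B)\ge\theta_0|B|\quad\Longrightarrow\quad\int_Be^p+\rho\|D_\nu\chi\|_{TV(B)}\gtrsim|B|.$$
Rescale to $\rho=1$. On each chord parallel to $\nu$, replace $\chi$ by its most frequent value. By slicing, this changes $\chi$ on a set of measure $O(\|D_\nu\chi\|_{TV(B)})$. By (2.1), a sequence violating the claim would contradict Definition 1.1.

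*Step 2.* Let $B$ have radius $\rho$, with $3B\subset\Omega$, and let $A_j$ be a most frequent value of $\chi$ in $B$. For almost every $x\in B\cap\{\chi\neq A_j\}$, the volume fraction of $\{\chi=A_j\}$ in $B_t(x)$ tends to zero as $t\to0$. At $t=2\rho$ it is at least $\theta_0$. So it equals $\theta_0$ for some $t\le2\rho$, and Step 1 applies to that ball. Vitali's covering lemma gives
$$m(\chi;B)\lesssim\int_{3B}e^p+\rho\|D_\nu\chi\|_{TV(3B)}. \tag{4.2}$$
The lemma follows from (4.2), (2.2) and Lemma 2.1 with $s=1$, $\Lambda=3$. ∎

For $\epsilon\le1$, combine Lemma 4.1 with (2.3). For $\epsilon>1$, apply it with $U=\Omega$ and take $\tilde\chi$ constant. Using (2.1), we obtain the following.

**Corollary 4.2.** *Let $\nu$ be non-degenerate. For all $u$, $\chi$ and $\epsilon>0$ there is a phase indicator $\tilde\chi$ with*
$$|\{\tilde\chi\ne\chi\}|+E_{el}(u,\tilde\chi)+\epsilon\|D\tilde\chi\|_{TV(\Omega)}\lesssim E_{el}(u,\chi)+\epsilon\|D_\nu\chi\|_{TV(\Omega)}.$$

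*Proof of Theorem 2.* Let $P=\|D\chi\|_{TV(\Omega)}$ and $\delta>0$. Apply Proposition 3.2 with $\epsilon=(\int_\Omega e^p+\delta)/(P+\delta)$. This gives $v_\delta$ with
$$\|\nabla u-\nabla v_\delta\|_{L^p}^p\lesssim\int_\Omega e^p+\delta,\qquad\|\nabla^2v_\delta\|_{L^1}\lesssim P+\delta.$$
Normalize the means and pass to a weak limit as $\delta\to0$. For the directional statement, take $P=\|D_\nu\chi\|_{TV(\Omega)}$ and apply Corollary 4.2 first. ∎

## 5. Comparison of surface energies – Proof of Theorem 1

In this section $\epsilon\le1$, and we write $\mathcal F_\epsilon(u,\chi)=\int_\Omega W(\nabla u,\chi)+S_\epsilon(u,\chi)$.

### 5.1. The upper bound

**Proposition 5.1.** *Let $u\in\mathcal A_F$, $\lambda=\max_j|A_j-F|$ and $E=E_{el}(u,\chi)+\epsilon\|D\chi\|_{TV(\Omega)}+\epsilon$. There is $w\in C^\infty(\mathbb R^d;\mathbb R^d)$, equal to $Fx$ outside $\Omega^\epsilon$, such that for every $k\ge1$*
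$$\operatorname{dist}(\nabla w,[F])+\epsilon^k|\nabla^{k+1}w|\le C_k\lambda,\qquad E_{el}(w,\chi)+\epsilon^k\|\nabla^{k+1}w\|_{L^1}\le C_k'E.$$
*The constants $C_k$ do not depend on $A_1,\dots,A_N$.*

*Proof.* *Step 1: Boundary values.* Extend $u$ by $Fx$ and $\chi$ by $F$ to a ball $B\supset\overline\Omega$, and apply Proposition 3.2 in $B$. Add a constant to $v$ so that $z=u-v$ has mean zero. Then $\|z\|_{W^{1,p}(B)}^p\lesssim E$. Outside $\overline\Omega$ we have $\nabla^2z=-\nabla^2v$, so
$$\epsilon\|z\|_{W^{2,1}(B\setminus\overline\Omega)}\lesssim E+\epsilon E^{1/p}\lesssim E.$$
Let $\tilde z$ be Stein's extension of $z|_{B\setminus\overline\Omega}$. This extension operator is bounded in $W^{1,p}$ and $W^{2,1}$ simultaneously [S70, Chapter VI]. The map $v_1=v+\tilde z$ equals $Fx$ in $B\setminus\overline\Omega$, and we extend it by $Fx$ to $\mathbb R^d$. It satisfies
$$E_{el}(v_1,\chi)+\epsilon\|\nabla^2v_1\|_{L^1}\lesssim E.$$

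*Step 2: Truncation.* Put $e_1=\operatorname{dist}(\nabla v_1,[\chi])\mathbf 1_\Omega$ and $O=\{M(e_1^p)>\lambda^p\}$. Then $\lambda^p|O|\lesssim E$ and $\operatorname{dist}(\nabla v_1,[F])\le e_1+\lambda$.

Cover $O$ by Whitney balls $B_i$ of radii $r_i$, such that the $2B_i\subset O$ have bounded overlap and $8B_i\not\subset O$. Let $\varphi_i$ be a subordinate partition of unity. Set $\ell_i=\ell_{2B_i}v_1$ if $B_i\subset\Omega$, and $\ell_i=Fx$ otherwise. In the second case, $v_1-\ell_i$ vanishes on a fixed fraction of $2B_i$.

In both cases, (2.4) on $8B_i$ and Poincaré's inequality give $\operatorname{dist}(\nabla\ell_i,[F])\lesssim\lambda$ and
$$\big\langle r_i^{-1}|v_1-\ell_i|+|\nabla v_1-\nabla\ell_i|\big\rangle_{2B_i}\lesssim\operatorname{osc}_1(\nabla v_1;2B_i)\lesssim\min\big\{\lambda,\ r_i\langle|\nabla^2v_1|\rangle_{2B_i}\big\}. \tag{5.1}$$

Define $v_2=v_1-\sum_i\varphi_i(v_1-\ell_i)$. By (5.1), the series converges in $W^{2,1}$ and $\|\nabla^2v_2\|_{L^1}\lesssim\|\nabla^2v_1\|_{L^1}$. Also $v_2=Fx$ outside $\Omega$.

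On $B_i$ we have $v_2=\sum_j\varphi_j\ell_j$, so (5.1) yields $|\nabla v_2-\nabla\ell_i|\lesssim\lambda$. Almost everywhere outside $O$ we have $\nabla v_2=\nabla v_1$ and $e_1\le\lambda$. Therefore
$$\operatorname{dist}(\nabla v_2,[F])\lesssim\lambda,\qquad E_{el}(v_2,\chi)\le E_{el}(v_1,\chi)+C\lambda^p|O|\lesssim E.$$

*Step 3: Smoothing.* Let $v_3=v_2*\rho_\epsilon$, where $\rho_\epsilon$ is an even mollifier supported in $B_\epsilon$. By (2.4), the mean oscillation of $\nabla v_2$ on every ball is $O(\lambda)$. So $v_3$ satisfies the required pointwise bounds. Moreover,
$$\|\nabla v_3-\nabla v_2\|_{L^1}+\epsilon^k\|\nabla^{k+1}v_3\|_{L^1}\lesssim\epsilon\|\nabla^2v_2\|_{L^1}\lesssim E.$$
Since $\operatorname{dist}(\nabla v_3,[\chi])$ is bounded,
$$E_{el}(v_3,\chi)\lesssim E_{el}(v_2,\chi)+\|\nabla v_3-\nabla v_2\|_{L^1}\lesssim E.$$

Finally, set $w=Fx+\zeta(v_3-Fx)$, where $\zeta\in C_c^\infty(\Omega^\epsilon)$, $\zeta=1$ on $\Omega^{3\epsilon}$ and $|\nabla^k\zeta|\lesssim\epsilon^{-k}$. For $x\in\Omega\setminus\Omega^{3\epsilon}$, the map $v_2-Fx$ vanishes on a fixed fraction of $B_{4\epsilon}(x)$. As in (5.1), this gives $\epsilon^{k-1}|\nabla^k(v_3-Fx)|\lesssim\lambda$ at $x$ for each $k\ge0$. The layer $\Omega\setminus\Omega^{3\epsilon}$ has measure $O(\epsilon)$, so all bounds persist for $w$. ∎

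We now deduce that
$$\inf_{u'\in\mathcal A_F}\mathcal F_\epsilon(u',\chi)\lesssim E. \tag{5.2}$$
In cases (a)–(c), take $u'=w$. The elastic term is controlled by (1.1).

For (a) and (b), use $\epsilon^{kq}|\nabla^{k+1}w|^q\lesssim\epsilon^k|\nabla^{k+1}w|$. In the phase field energy, choose $\phi=\chi*\rho_\epsilon$, with $\chi$ extended by a constant.

For (c), both $f=\mathcal L\nabla w$ and $\epsilon\nabla f$ are bounded. Hence
$$\int|f(x+\epsilon h)-f(x)|^q\,dx\lesssim\min\{1,|h|\}^{q-1}|h|\,\epsilon\|\nabla^2w\|_{L^1}.$$
For the version with $\chi$, the bound is $|h|\epsilon(\|D\chi\|_{TV(\Omega)}+1)$.

In case (d), let $u'$ be the piecewise affine interpolant of $w$. It belongs to $\mathcal A_F$, since $w=Fx$ on all simplices meeting $\partial\Omega$. On each simplex $T$,
$$|\nabla u'-\nabla w|\lesssim\epsilon\sup_T|\nabla^2w|\lesssim\min\Big\{\lambda,\ \sum_{j=1}^{d+1}\epsilon^j\langle|\nabla^{j+1}w|\rangle_T\Big\},$$
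by the embedding $W^{d,1}\subset L^\infty$. So $\|\nabla u'-\nabla w\|_{L^p}^p\lesssim E$, and (5.2) follows.

### 5.2. The lower bound

For the isotropic models, fix any non-degenerate direction $\nu$. We measure changes of phase at scale $\epsilon$ by
$$\omega_\epsilon(\chi)=\frac1\epsilon\int_0^\epsilon\big|\{x\in\Omega^{4\epsilon}:\chi(x+t\nu)\ne\chi(x)\}\big|\,dt.$$

**Lemma 5.2.** *In each of the models (a)–(d), $E_{el}(u,\chi)+\omega_\epsilon(\chi)\lesssim\mathcal F_\epsilon(u,\chi)$.*

*Proof.* The bound on $E_{el}$ is (1.1). We use the following observation. Let $Z_1,\dots,Z_N$ be disjoint compact sets, and consider polynomials of bounded degree on a fixed interval or simplex. If such a polynomial is sufficiently close to $\bigcup_jZ_j$ in $L^p$, then it is uniformly close to a single $Z_j$. This follows from finite-dimensional compactness and the connectedness of the domain.

*Cases (a) and (b).* By slicing, $\omega_\epsilon(\chi)\lesssim\epsilon\|D_\nu\chi\|_{TV(\Omega)}$. This settles the first two energies in (a).

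For the others, retain only derivatives and jumps along $\nu$. In the isotropic energies, take $f=\nabla u$, or $f=\nabla^{\rm sym}u$ in case (L). Let $I\subset\Omega$ be a segment of length $2\epsilon$ parallel to $\nu$. Let $S_I$ be the one-dimensional surface energy on $I$, for example $\epsilon^{kq}\int_I|\partial_\nu^kf|^q$. We claim that
$$m(\chi;I)\lesssim\int_Ie^p+S_I,$$
where $m$ is now measured by length.

Rescale to $\epsilon=1$. We may assume that the right-hand side is small. Then $f$ is uniformly close to a polynomial of degree less than $k$, or to a constant for the first order energies. In the mixed model this uses that smallness excludes jumps on $I$. By the observation, $f$ is uniformly close to one set $\mathcal L[A_j]$. So $e\gtrsim1$ on $I\cap\{\chi\ne A_j\}$, which proves the claim. For the phase field energy, use $\phi$ and $|\phi-\chi|$ in place of $f$ and $e$.

On each line, sum the claim over the segments $[i\epsilon,(i+2)\epsilon]$, $i\in\mathbb Z$, that lie in $\Omega$. Integrating over the lines and using (2.2) bounds $\omega_\epsilon$.

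*Case (c).* The sets $\mathcal L[A_j]$ are separated, so
$$\mathbf 1_{\chi(x)\ne\chi(y)}\lesssim|f(x)-f(y)|^q+e(x)^p+e(y)^p.$$
If $\mathcal J$ dominates length on $[0,\nu]$, integrate this with $y=x+t\nu$. If it dominates Lebesgue measure on $B_1$, compare both $x$ and $x+t\nu$ with $y\in B_{\epsilon/2}(x+t\nu/2)$, and average over $y$.

*Case (d).* We claim that $m(\chi;B_{2\epsilon}(x))\lesssim\int_{B_{3\epsilon}(x)}e^p$ for $x\in\Omega^{4\epsilon}$. We may assume that the right-hand side is at most $\eta\epsilon^d$, with $\eta$ small.

By the observation, on each simplex meeting $B_{2\epsilon}(x)$ the gradient is uniformly $\delta$-close to one well, where $\delta\to0$ as $\eta\to0$. Suppose that two such simplices share a face and carry the wells $[A_i]$ and $[A_j]$. Tangential derivatives agree on the face. Hence $|\sigma_\xi(A_i)-\sigma_\xi(A_j)|\le2\delta$ for all unit tangents $\xi$. For small $\delta$, the angle condition forces $i=j$.

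So all these simplices carry the same well $[A_j]$, and $e\gtrsim1$ wherever $\chi\ne A_j$. This proves the claim. Summing it over an $\epsilon$-net in $\Omega^{4\epsilon}$ bounds $\omega_\epsilon$. ∎

**Lemma 5.3.** *For every $\chi$ there is a phase indicator $\chi'$ with*
$$|\{\chi'\neq\chi\}|+\epsilon\|D_\nu\chi'\|_{TV(\Omega)}\lesssim\omega_\epsilon(\chi)+\epsilon,\qquad\epsilon\|D_\nu\chi'\|_{TV(\Omega^{C\epsilon})}\lesssim\omega_\epsilon(\chi).$$

*Proof.* Take a grid of cubes of side $\epsilon/2$ with an edge parallel to $\nu$. In each cube contained in $\Omega^{4\epsilon}$, replace $\chi$ on every segment parallel to $\nu$ by its most frequent value. Elsewhere set $\chi'=A_1$.

On a segment $I$ we have changed a set of length $m(\chi;I)$. If $\chi'$ jumps between consecutive segments $I$ and $I'$, then $m(\chi;I\cup I')\gtrsim\epsilon$. By (2.2), these quantities sum and integrate to $O(\omega_\epsilon(\chi))$. The boundary layer contributes volume $O(\epsilon)$ and area $O(1)$. ∎

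*Proof of Theorem 1.* Estimate (5.2) gives $\inf\mathcal F_\epsilon\lesssim\mathcal E(\epsilon)+\epsilon$. Lemma 5.2, Lemma 5.3, (2.1) and Corollary 4.2 give $\mathcal E(\epsilon)\lesssim\inf\mathcal F_\epsilon+\epsilon$. It remains to show that $\inf\mathcal F_\epsilon\gtrsim\epsilon$ for small $\epsilon$. This includes the reference model, which is one of the models (a).

Suppose instead that $\epsilon_n\to0$ and $\mathcal F_{\epsilon_n}(u_n,\chi_n)/\epsilon_n\to0$. Let $B$ be a ball with $3B\Subset\Omega$. By Lemmas 5.2 and 5.3, $E_{el}(u_n,\chi_n')\to0$ and $\|D_\nu\chi_n'\|_{TV(3B)}\to0$. So $m(\chi_n';B)\to0$ by (4.2).

Since $\Omega$ is connected, a subsequence of $\chi_n'$ converges in measure to a single $A_j$. Then $\operatorname{dist}(\nabla u_n,[A_j])\to0$ in $L^p(\Omega)$. By (2.4) and $\langle\nabla u_n\rangle_\Omega=F$, we obtain $F\in[A_j]$, a contradiction. ∎

**Remark 5.4.** The upper bound in (1.1) was used only where $\operatorname{dist}(A,[F])\le C\max_j|A_j-F|$, with $C$ independent of the wells. In case (N), with all wells sufficiently close to $[F]$, Theorem 1 therefore also covers densities that blow up as $\det A\to0$ and are infinite for $\det A\le0$.

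## 6. Stressed microstructures – Proof of Theorem 3

### 6.1. The upper bound

Let $(u,\chi)$ be an almost minimizer for $\mathcal X(\epsilon)$. Extend $\phi=u-Fx$ by zero and $\chi$ by $A_1$. By Korn's inequality, $\|\nabla\phi\|_{L^2}\lesssim1$.

Choose a smooth compactly supported field $Z$ that points uniformly outward along $\partial\Omega$. Compose $\phi$ and $\chi$ with $\mathrm{id}+C\epsilon Z$, for a large constant $C$. The new $\phi$ vanishes outside $\Omega^{2\epsilon}$. A change of variables shows that the new pair satisfies
$$X(u,\chi)+\epsilon\|D\chi\|_{TV(\Omega)}\lesssim\mathcal X(\epsilon)+\epsilon.$$
From now on, extend $\chi|_\Omega$ by zero.

Let $\rho$ be the convolution of an even mollifier supported in $B_{1/2}$ with itself. Convolution with $\rho_\epsilon$ has a Fourier multiplier $\kappa\in[0,1]$, and $(\epsilon|\xi|)^{2k}\kappa^2\le C_k(1-\kappa)$ for $k\ge1$. Put $v=Fx+\phi*\rho_\epsilon$. By Plancherel's theorem and Young's inequality,
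$$\begin{aligned}X(v,\chi)-X(u,\chi)&=\int(1-\kappa)\Big(-\frac{1+\kappa}2|\widehat{\nabla\phi}|_{\mathbb C}^2+\operatorname{Re}\,\mathbb C\widehat{\nabla\phi}:\overline{\hat\chi}\Big)\\&\le\int(1-\kappa)\Big(|\hat\chi|_{\mathbb C}^2-\frac14|\widehat{\nabla\phi}|_{\mathbb C}^2\Big).\end{aligned}$$
Here
$$\int(1-\kappa)|\hat\chi|^2_{\mathbb C}=\int\mathbb C\chi:(\chi-\chi*\rho_\epsilon)\lesssim\epsilon\big(\|D\chi\|_{TV(\Omega)}+1\big).$$
Since $|b\otimes\xi|\lesssim|b\otimes\xi|_{\mathbb C}$, we obtain for each $k\geq1$
$$X(v,\chi)+\epsilon^{2k}\|\nabla^{k+1}v\|_{L^2}^2\lesssim\mathcal X(\epsilon)+\epsilon.$$
This is the upper bound for the diffuse model.

For the discrete model, let $v+z$ be the piecewise affine interpolant of $v$. Then $z\in H^1_0(\Omega)$ and
$$\|\nabla z\|^2_{L^2}\lesssim\sum_{k=1}^{d+1}\epsilon^{2k}\|\nabla^{k+1}v\|_{L^2}^2.$$
The parallelogram identity and $X(v-z,\chi)\ge0$ give
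$$X(v+z,\chi)\le2X(v,\chi)+\int_\Omega|\nabla z|_{\mathbb C}^2\lesssim\mathcal X(\epsilon)+\epsilon.$$

### 6.2. The lower bound

We may assume that $\chi$ minimizes $W(\nabla u,\cdot)$ pointwise. Let $W^{qc}$ be the quasiconvex envelope of $\min_jW_j$, and put
$$Y=W(\nabla u,\chi)-W^{qc}(\nabla u)\ge0.$$
The infimum in the definition of $X$ equals $|\Omega|W^{qc}(F)$. By quasiconvexity, $\int_\Omega Y\le X(u,\chi)$.

Let $\Pi=\Pi_n(A_j-A_i)$ attain $\Gamma_{ij}$, and let $\theta\in(0,1)$. Laminate $A+(1-\theta)\Pi$ in phase $j$ with $A-\theta\Pi$ in phase $i$, using volume fractions $\theta$ and $1-\theta$. This gives
$$W^{qc}(A)\le W_i(A)+\theta(W_j-W_i)(A)-\tfrac12\theta(1-\theta)\Gamma_{ij}.$$
Suppose that $\chi(x)=A_i\ne A_j=\chi(y)$. Apply this inequality at $\nabla u(x)$, apply it with $i$ and $j$ exchanged at $\nabla u(y)$, and add. The result is
$$\mathbb C(\nabla u(y)-\nabla u(x)):(A_j-A_i)\ge(1-\theta)\Gamma_{ij}-\theta^{-1}\big(Y(x)+Y(y)\big). \tag{6.1}$$

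*The diffuse model.* With $\theta=1/2$, (6.1) implies
$$\mathbf 1_{\chi(x)\neq\chi(y)}\lesssim|\nabla u(x)-\nabla u(y)|^2+Y(x)+Y(y).$$
By (2.2) and Poincaré's inequality, the coarse-grained indicator in (2.3) satisfies
$$|\{\tilde\chi\ne\chi\}|+\epsilon\|D\tilde\chi\|_{TV(\Omega)}\lesssim X(u,\chi)+S_\epsilon.$$

It remains to bound the cost of replacing $\chi$ by $\tilde\chi$. Let $x\in Q\cap\Omega$ with $\chi(x)=A_i\ne A_j=\tilde\chi(x)$. For $y\in U_Q$ with $\chi(y)=A_j$, pointwise minimality gives $(W_j-W_i)(\nabla u(y))\le0$. Since $W_j-W_i$ is affine,
$$(W_j-W_i)(\nabla u(x))\lesssim1+|\nabla u(x)-\nabla u(y)|^2.$$
Such points $y$ fill at least a fraction $1/N$ of $U_Q$. Averaging over them and integrating in $x$ gives $X(u,\tilde\chi)\lesssim X(u,\chi)+S_\epsilon$. Hence $\mathcal X(\epsilon)\lesssim X(u,\chi)+S_\epsilon$.

*The discrete model.* Here we may take $\chi$ constant on simplices. Let $\Sigma$ be a face with normal $n$ between two simplices $T,T'\subset\Omega$. Let $t_\Sigma$ be the jump of the traction $\mathbb C(\nabla u-\chi)n$ across $\Sigma$.

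Let $\zeta_\Sigma$ be a bump function at scale $\epsilon$, centred on $\Sigma$ and supported in $T\cup T'$. Test the inequality $X(u+z,\chi)\ge0$ with $z=c\epsilon\sum_\Sigma t_\Sigma\zeta_\Sigma$, for a small constant $c>0$. Integration by parts yields
$$\epsilon^d\sum_\Sigma|t_\Sigma|^2\lesssim X(u,\chi).$$

Suppose that $T$ and $T'$ carry different phases $A_i$ and $A_j$. The gradient jumps by some $b\otimes n$, and
$$t_\Sigma=\mathbb C\big(b\otimes n-\Pi_n(A_j-A_i)\big)n.$$
The map $b\mapsto\mathbb C(b\otimes n)n$ is uniformly invertible, so $|b\otimes n-\Pi_n(A_j-A_i)|\lesssim|t_\Sigma|$. Thus the left-hand side of (6.1) is at most $\Gamma_{ij}-\gamma+C|t_\Sigma|$. Choosing $\theta$ small gives
$$1\lesssim Y|_T+Y|_{T'}+|t_\Sigma|^2.$$

Multiply by $\epsilon^d$ and sum over these faces. The remaining faces lie near $\partial\Omega$ and have total area $O(1)$. Therefore $\epsilon\|D\chi\|_{TV(\Omega)}\lesssim X(u,\chi)+\epsilon$, and so $\mathcal X(\epsilon)\lesssim X(u,\chi)+\epsilon$. This completes the proof of Theorem 3. ∎
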